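\documentclass[11pt]{article}
\usepackage[textwidth=6.4in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\Y}{\mathbb{Y}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\half}{\R^2_>}
\newcommand{\rD}{\mathbf{r}}
\newcommand{\ones}{\mathbf{1}}
\newcommand{\EP}{E_{\mathrm{Po}}}
\newcommand{\os}{o_*(1)}
\newcommand{\Cpoly}{C_{\mathrm{poly}}}
\DeclareMathOperator{\dgm}{dgm}
\DeclareMathOperator{\Pers}{Pers}
\DeclareMathOperator{\pers}{pers}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title{\MakeUppercase{A short proof of the law of large numbers for linear representations of persistence diagrams}}
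\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A persistence diagram is often summarized by summing a function over its points. Divol and Polonik showed that, for the \v Cech or Rips diagram of a random sample in $[0,1]^d$, such sums obey a law of large numbers whenever the function is continuous, vanishes on the diagonal and grows polynomially. The total persistence is the main example. We give a short, self-contained proof of their theorem, for both filtrations and for binomial and Poisson samples, with convergence almost surely, in expectation and in every $L_p$. It rests on two elementary lemmas. The first charges each death in the diagram to a simplex with an empty ball at its center. The second is a law of large numbers for sums of local terms over a lattice. No stabilization radius and no Efron--Stein inequality is needed.
\end{abstract}

\section{Introduction}

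Persistent homology describes a point cloud by a finite multiset $D$ in the half-plane $\half=\{\rD=(r_1,r_2):r_1<r_2\}$, its persistence diagram. Each point records a hole which is present between the scales $r_1$ and $r_2$, and $\pers(\rD)=r_2-r_1$ is its persistence. Many statistics of diagrams are \emph{linear}, that is, of the form $D(\phi)=\sum_{\rD\in D}\phi(\rD)$. The basic one is the total persistence $\Pers_\alpha(D)=D(\pers^\alpha)$. Divol and Polonik \cite{DP} determined its behavior on large samples.

\begin{theorem}[Theorem 1.1 in \cite{DP}]\label{thm:pers}
Let $\kappa$ be a probability density on $[0,1]^d$, bounded away from $0$ and $\infty$. Let $\X_n$ consist of $n$ independent points with density $\kappa$, or be a Poisson process with intensity $n\kappa$. Let $\KK$ be the \v Cech or the Rips filtration, and let $q\ge0$. There is a finite measure $\mu_q^\kappa$ on $\half$ such that, for all $\alpha>0$,
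\[
n^{\frac\alpha d-1}\Pers_\alpha(\dgm_q[\KK(\X_n)])\longrightarrow\mu_q^\kappa(\pers^\alpha)<\infty\qquad\text{almost surely.}
\]
The limit is positive, unless every finite subset of $\R^d$ has an empty diagram in degree $q$.
\end{theorem}

This is a special case of the main theorem of \cite{DP}, stated below as Theorem \ref{thm:main}, which allows general test functions of polynomial growth. For compactly supported test functions the convergence was known earlier. The difficulty is to control, almost surely, the points of the diagram which lie near the diagonal or far from the origin.

In \cite{DP} this is done by surrounding each sample point with a random cube, defined through a family of cones. These cubes overlap, and the resulting dependence is handled by a third-moment Efron--Stein inequality and estimates on pairs and triples of cubes. We count from the holes in the sample instead. A death at time $r$ requires an empty ball of radius $r/8$. After rounding its center to a lattice point $u$ and its scale to an integer $j$, the deaths are bounded by a sum of terms indexed by $(j,u)$. Each term depends only on the \emph{deterministic} ball $B(u,j)$, and its moments decay exponentially in $j$. For a Poisson sample, such a sum splits into sums of independent variables. Its fluctuations are so small that the binomial case follows by conditioning on the number of points.

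\subsection{Related work}

In degree $0$, the total persistence is the power-weighted length of a minimal spanning tree, studied by Steele \cite{Steele}. Vague convergence of diagrams is due to Hiraoka, Shirai and Trinh \cite{HST} for stationary processes, and to Goel, Trinh and Tsunoda \cite{GTT} for binomial ones. It is quoted in \cite{DP}. We reprove the case we need, following the block decomposition of \cite{YSA,HST,GTT}. Our positivity argument uses isolated clusters, as in \cite{Kahle,HST}.

The link between critical simplices and empty balls is well known. For the \v Cech filtration, see Bobrowski and Adler \cite{BA} and Bauer and Edelsbrunner \cite{BE}. Trinh \cite{Trinh} uses it to obtain strong laws for the number of points of a \v Cech diagram and for bounded functions of the persistence, and relies on \cite{DP} for polynomial growth. Arnal, Cohen-Steiner and Divol \cite{ACD} prove an $L_1$ law for the total persistence of \v Cech diagrams on submanifolds. For the Rips filtration, Kahle \cite{Kahle} bounds Betti numbers by counting critical simplices, and Bobrowski and Skraba \cite{BS} use critical faces to control tails in their strong law for death-to-birth ratios. That an edge whose link is a cone does not change homology is the principle of edge collapses \cite{BP}; see also the lens criterion of \cite{KMRT}.

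Lemma \ref{lem:hollow} is a version of these geometric ideas which treats both filtrations at once. The conditioning step in Lemma \ref{lem:local} is the usual Poisson approximation for balls in bins \cite[Section 5.4]{MU}. Our contribution is the lattice majorant \eqref{eq:majorant}, and the reduction of the whole theorem to these two lemmas.

\subsection{Notation}

\begin{tabular}{ll}
$\|\cdot\|$, $\diam$ & Euclidean norm and diameter.\\
$B(x,\rho)$ & open ball, empty if $\rho\le0$; the closed ball is $\overline B(x,\rho)$.\\
$\lfloor x\rfloor$ & point of $\Z^d$ obtained by rounding down each coordinate of $x$.\\
$\#A$ & number of elements of $A$.\\
$\nu(\phi)$ & integral of $\phi$ against the measure $\nu$.\\
$C_c$, $C_c^\infty$ & continuous, respectively smooth, functions with compact support in $\half$.
\end{tabular}

\medskip
Section \ref{sec:background} fixes the conventions on diagrams. The results are stated in Section \ref{sec:convergence} and discussed in Section \ref{sec:discussion}. Section \ref{sec:proofs} contains all the proofs.

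\section{Background on persistence diagrams}\label{sec:background}

We refer to \cite{EH} for the basic theory. Homology has coefficients in $\mathbb F_2$. A simplex of a finite set $\Y\subset\R^d$ is a nonempty subset $\sigma$, of dimension $\#\sigma-1$. Its \emph{filtration time} $r(\sigma)$ is the radius of its smallest enclosing ball in the \v Cech case, and its diameter in the Rips case. In both cases
\[
r(\sigma)\le\diam\sigma\le2r(\sigma).
\]
The filtration $\KK(\Y)$ consists of the complexes $K^t=K^t(\Y)=\{\sigma:r(\sigma)\le t\}$, $t\in\R$. We also write $K^{<t}=\{\sigma:r(\sigma)<t\}$.

The persistent homology in degree $q$ decomposes into finitely many intervals $[r_1,r_2)$, with $0\le r_1<r_2\le\infty$. The diagram $\dgm_q[\KK(\Y)]$ is the counting measure of the pairs $(r_1,r_2)$ with finite death time $r_2$. It is additive over disjoint unions of filtrations. We use two consequences of the decomposition.

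First, the number of points with death time $t$ is the dimension of the kernel of $H_q(K^{<t})\to H_q(K^t)$. By the exact sequence of a pair,
\begin{equation}\label{eq:deaths}
\#\{\text{points with death time }t\}\le\dim H_{q+1}(K^t,K^{<t}).
\end{equation}
In particular, the diagram has no more points than there are $(q+1)$-simplices, hence at most $(\#\Y)^{q+2}$.

Second, for $s<t$, the number of intervals with $r_1\le s$ and $t<r_2\le\infty$ is the persistent Betti number
\begin{equation}\label{eq:betti}
\beta^{s,t}=\dim\big(Z_q(K^s)+B_q(K^t)\big)-\dim B_q(K^t),
\end{equation}
where $Z_q$ and $B_q$ are the spaces of cycles and boundaries.

\section{Convergence of total persistence}\label{sec:convergence}

Fix $d\ge1$, $q\ge0$, one of the two filtrations, and a density $\kappa$ on $[0,1]^d$ with $0<\inf\kappa\le\sup\kappa<\infty$. In the \emph{binomial model}, $\X_n$ consists of $n$ independent points with density $\kappa$. In the \emph{Poisson model}, it is a Poisson process with intensity $n\kappa$. The joint law of $\X_1,\X_2,\dots$ is arbitrary. Set
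\[
\Y_n=n^{1/d}\X_n,\qquad \mu_n=\frac1n\dgm_q[\KK(\Y_n)].
\]

To treat all modes of convergence together, we write $\os$ for any sequence of functions of $\Y_n$ which tends to $0$ \emph{almost surely and in $L_p$ for every $p<\infty$, in both models}. Note that if $|Z_n|\le\varepsilon+\os$ for every $\varepsilon>0$, then $Z_n=\os$.

\subsection{Prior work}

The starting point of \cite{DP} is the vague convergence of $\mu_n$, taken from \cite{HST,GTT}. We use it in the following form.

\begin{prop}\label{prop:vague}
There is a Radon measure $\mu_q^\kappa$ on $\half$ such that $\mu_n(\psi)=\mu_q^\kappa(\psi)+\os$ for every $\psi\in C_c^\infty$.
\end{prop}

A proof is included in Section \ref{sec:proof_vague}, so that no earlier result on random complexes is assumed.

\subsection{Main results}

Let $\Cpoly$ be the class of continuous functions $\phi:\half\to\R$ such that
\[
\lim_{\varepsilon\to0}\ \sup_{\pers(\rD)\le\varepsilon}|\phi(\rD)|=0
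\qquad\text{and}\qquad
|\phi|\le A(1+\pers^\alpha)\ \text{ for some }A,\alpha>0.
\]
We call \emph{trivial} the \v Cech case with $q\ge d$, and the Rips case with $d=1$ and $q\ge1$. In these cases all diagrams are empty. Indeed, a \v Cech complex has the homology of a union of balls in $\R^d$, which vanishes in degrees $q\ge d$, and on the line the two filtrations differ only by a factor $2$ in time.

\begin{theorem}[Theorem 4.4 in \cite{DP}]\label{thm:main}
There is a unique Radon measure $\mu_q^\kappa$ on $\half$, common to the two models, with the following properties.
\begin{itemize}
\item[(i)] Almost surely, $\mu_n(\phi)\to\mu_q^\kappa(\phi)$ for all $\phi\in\Cpoly$ simultaneously. Also, $E[\mu_n(\phi)]\to\mu_q^\kappa(\phi)$ for all such $\phi$.
\item[(ii)] Every $\phi\in\Cpoly$ is $\mu_q^\kappa$-integrable, and $\mu_n(\phi)\to\mu_q^\kappa(\phi)$ in $L_p$ for all $1\le p<\infty$.
\end{itemize}
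The mass of $\mu_q^\kappa$ is finite, and it is positive outside the trivial cases.
\end{theorem}

\begin{remark}
(a) Dilating a point cloud dilates its diagram, so that
\[
\mu_n(\pers^\alpha)=n^{\frac\alpha d-1}\Pers_\alpha(\dgm_q[\KK(\X_n)]).
\]
Thus Theorem \ref{thm:pers} is the case $\phi=\pers^\alpha$.

(b) The positivity statement in \cite{DP} does not mention the trivial cases. They have to be excluded, since $\mu_n=0$ there.
\end{remark}

The passage from Proposition \ref{prop:vague} to Theorem \ref{thm:main} needs a single estimate, which controls the number of points and their size at the same time. Let
\[
w_k(\rD)=\big(1+\max(|r_1|,|r_2|)\big)^k .
\]
On the points of a diagram, $w_k(\rD)=(1+r_2)^k$.

\begin{prop}\label{prop:moment}
For every integer $k\ge0$ there is a constant $A_k$ such that $\mu_n(w_k)\le A_k+\os$.
\end{prop}

\section{Discussion}\label{sec:discussion}

Sections \ref{sec:proof_moment}--\ref{sec:proof_local} replace the proof in \cite{DP}, while Section \ref{sec:proof_vague} proves the result which is quoted there. The savings come from three places.
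\begin{itemize}
\item \emph{Geometry.} One ball replaces the partition into cones. Its center lies in the cube by convexity, so the boundary needs no separate treatment. Relative homology takes care of simplices which enter at the same time.
\item \emph{Probability.} Every term has a deterministic range of dependence. There is no conditioning on a random radius, no resampling, and no estimate on overlaps.
\item \emph{Approximation.} One weighted bound replaces the separate arguments for bounded and unbounded test functions, for the two models, and for the three modes of convergence.
\end{itemize}
The proof also applies when the cube is replaced by a convex body (Remark \ref{rem:convex}). We do not address the other results of \cite{DP}, on stability, on non-asymptotic tail bounds, and on the marginals of $\mu_q^\kappa$.

\section{Proofs}\label{sec:proofs}

Write
\[
\Lambda_n=[0,n^{1/d}]^d,\qquad U_n=\Lambda_n\cap\Z^d,\qquad N(u,\rho)=\#\big(\Y_n\cap B(u,\rho)\big),
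\]
and note that $\#U_n\le2^dn$. The expectation $\EP$ and the norms $\|\cdot\|_p$ always refer to the Poisson model, in which $\Y_n$ has intensity between $\inf\kappa$ and $\sup\kappa$ on $\Lambda_n$. Positive constants $c,C,C_p$ may vary from one occurrence to the next, but never depend on $n$, $j$ or $u$.

For an integer $j\ge1$, the Poisson variable $N(u,j)$ has the law of a sum of $j^d$ Poisson variables of bounded mean. Hence
\begin{equation}\label{eq:poisson}
\|N(u,j)\|_p\le C_p\,j^d .
\end{equation}
All our almost sure and $L_p$ statements come from the next lemma, proved in Section \ref{sec:proof_local}.

\begin{lemma}\label{lem:local}
For integers $n,j\ge1$ and $u\in U_n$, let $\xi_{n,j,u}$ be a measurable function of $\Y_n\cap B(u,j)$. Assume that $\|\xi_{n,j,u}\|_p\le C_p\,j^{-d-2}$ for every $p\ge2$, and let
\[
S_n=\frac1n\sum_{j\ge1}\sum_{u\in U_n}\xi_{n,j,u}.
\]
Then the sequence $\EP[S_n]$ is bounded, and $S_n=\EP[S_n]+\os$.
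\end{lemma}

When only one value of $j$ occurs, the assumption just says that the terms are bounded in every $L_p$.

\subsection{Proof of Proposition \ref{prop:moment}}\label{sec:proof_moment}

\subsubsection{A geometric argument for both filtrations}

Let $\Y\subset\R^d$ be a finite set whose pairwise distances are distinct, as is almost surely the case for $\Y_n$. For a simplex $\sigma$ with at least two vertices, define its \emph{center} $x_\sigma$ as the center of its smallest enclosing ball in the \v Cech case, and as the midpoint of its longest edge in the Rips case. In both cases $x_\sigma$ lies in the convex hull of $\sigma$, and $\sigma\subset\overline B(x_\sigma,r(\sigma))$. Call $\sigma$ \emph{hollow} if
\[
\Y\cap B\big(x_\sigma,r(\sigma)/8\big)=\emptyset .
\]

\begin{lemma}\label{lem:hollow}
For every $t>0$, the number of points of $\dgm_q[\KK(\Y)]$ with death time $t$ is at most the number of hollow $(q+1)$-simplices with filtration time $t$.
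\end{lemma}

\begin{proof}
Let $r(\sigma)=t$ and $z\in\Y\cap B(x_\sigma,t/8)$. We first check that
\begin{equation}\label{eq:toggle}
r(\sigma\cup\{z\})=r(\sigma\setminus\{z\})=t.
\end{equation}
In the \v Cech case, $z$ is interior to the smallest enclosing ball of $\sigma$, so adding it changes nothing. If $\sigma\setminus\{z\}$ fitted in a smaller ball, then moving $x_\sigma$ slightly towards the center of that ball would bring it at distance less than $t$ from every vertex of $\sigma$, which is impossible. In the Rips case, let $\{a,b\}$ be the longest edge of $\sigma$. Then $z\notin\{a,b\}$, so removing $z$ changes nothing. Every $v\in\sigma$ satisfies
\[
\|v-x_\sigma\|^2=\tfrac12\|v-a\|^2+\tfrac12\|v-b\|^2-\tfrac14t^2\le\tfrac34t^2<\big(\tfrac78t\big)^2,
\]
so $\|v-z\|<t$, and adding $z$ changes nothing either.

The chain complex of the pair $(K^t,K^{<t})$ has as a basis the simplices with filtration time $t$. Two such simplices, one contained in the other, have the same center, by uniqueness of the smallest enclosing ball or of the longest edge. The complex is therefore a direct sum of subcomplexes, one for each center $x$.

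Suppose that $B(x,t/8)$ contains a point $z\in\Y$. By \eqref{eq:toggle}, the basis of the summand indexed by $x$ is stable under adding and removing $z$. On this summand, put $h\sigma=\sigma\cup\{z\}$ if $z\notin\sigma$, and $h\sigma=0$ otherwise. Then $\partial h+h\partial=\mathrm{id}$, as for a cone, so the summand has no homology. All other summands are spanned by hollow simplices, and \eqref{eq:deaths} gives the result.
\end{proof}

\subsubsection{A lattice majorant}

By Lemma \ref{lem:hollow}, $n\mu_n(w_k)$ is at most the sum of $(1+r(\sigma))^k$ over the hollow $(q+1)$-simplices of $\Y_n$. To such a simplex attach
\[
u=\lfloor x_\sigma\rfloor\in U_n,\qquad j=\lceil r(\sigma)+\sqrt d\,\rceil ,
\]
and let $\rho_j=j/8-2\sqrt d$. Since $\|u-x_\sigma\|<\sqrt d$ and $\rho_j+\sqrt d\le r(\sigma)/8$, we have
\[
1+r(\sigma)\le j,\qquad \sigma\subset B(u,j),\qquad N(u,\rho_j)=0,\qquad \rho_j\le\diam\Lambda_n .
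\]
The ball $B(u,j)$ contains at most $N(u,j)^{q+2}$ simplices of dimension $q+1$. Therefore
\begin{equation}\label{eq:majorant}
\mu_n(w_k)\le\frac1n\sum_{j\ge1}\sum_{u\in U_n}
j^k\,N(u,j)^{q+2}\,\ones\{N(u,\rho_j)=0,\ \rho_j\le\diam\Lambda_n\}.
\end{equation}
Call the summand $\xi_{n,j,u}$. It is a function of $\Y_n\cap B(u,j)$.

If $0<\rho_j\le\diam\Lambda_n$, the homothety with center $u$ and ratio $\rho_j/\diam\Lambda_n$ maps $\Lambda_n$ into $\Lambda_n\cap\overline B(u,\rho_j)$. This intersection thus has volume at least $(\rho_j/\sqrt d)^d$. It follows that, in the Poisson model, the event in \eqref{eq:majorant} has probability at most $Ce^{-cj^d}$, where $C$ absorbs the finitely many $j$ with $\rho_j\le0$. By \eqref{eq:poisson} and the Cauchy--Schwarz inequality,
\[
\|\xi_{n,j,u}\|_p\le C_p\,j^{k+d(q+2)}e^{-cj^d/(2p)}\le C_p\,j^{-d-2}.
\]
Lemma \ref{lem:local} now shows that the right-hand side of \eqref{eq:majorant} is at most a constant plus $\os$. \qed

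\subsection{Proof of Theorem \ref{thm:main}}\label{sec:proof_main}

Let $\mu=\mu_q^\kappa$ be the measure of Proposition \ref{prop:vague}. Uniqueness holds because $C_c\subset\Cpoly$.

\subsubsection{Step 1: Convergence}

Propositions \ref{prop:vague} and \ref{prop:moment} give $\mu(\psi)\le A_k$ for every $\psi\in C_c^\infty$ with $0\le\psi\le w_k$. Hence $\mu(w_k)\le A_k$. In particular, $\mu$ is finite and integrates every function of $\Cpoly$.

Fix a countable set $\mathcal G\subset C_c^\infty$ which is dense in $C_c$ for the uniform norm. Let $\phi\in\Cpoly$ have growth exponent $\alpha$, let $k>\alpha$ be an integer, and let $\varepsilon>0$. The set $\{|\phi|\ge\varepsilon w_k\}$ is bounded and stays away from the diagonal, so it is a compact subset of $\half$. Multiply $\phi$ by a cutoff in $C_c$, with values in $[0,1]$ and equal to $1$ on this set, and approximate the product within $\varepsilon$ by some $\psi\in\mathcal G$. Then $|\phi-\psi|\le2\varepsilon w_k$, and
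\[
|\mu_n(\phi)-\mu(\phi)|\le2\varepsilon\big(\mu_n(w_k)+\mu(w_k)\big)+|\mu_n(\psi)-\mu(\psi)|\le4\varepsilon A_k+\os .
\]
So $\mu_n(\phi)=\mu(\phi)+\os$. This gives (ii), and with it the convergence of expectations. The exceptional null sets depend only on the countably many pairs $(k,\psi)$, so the almost sure convergence holds for all $\phi$ simultaneously.

\subsubsection{Step 2: Positivity of the mass}

Assume that we are not in a trivial case. Let $V\subset\R^d$ be the vertex set of a regular $(q+1)$-simplex in the \v Cech case, and of a regular $(2q+2)$-gon in the Rips case; for $q=0$ this means two points. Just before time $r(V)$, the complex of $V$ is a $q$-sphere. In the first case it is the boundary of the simplex. In the second it consists of the subsets with no antipodal pair, which form the boundary of a cross-polytope. From time $r(V)$ on, it is a full simplex.

Filtration times depend continuously on the vertices. So there are $0<s<t<M$ and small disjoint balls around the points of $V$ with the following property: if $V'$ consists of one point in each ball, then $K^s(V')=K^t(V')$ is a $q$-sphere and $K^M(V')$ is a full simplex. The diagram of $V'$ then has a point in the compact set $F=[0,s]\times[t,M]\subset\half$.

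Enclose the balls in a cube, at distance more than $2M$ from its boundary. For large $n$, the set $\Lambda_n$ contains at least $cn$ disjoint translates of this cube. In the Poisson model, each translate has probability at least $c$ of containing one point in each translated ball and no other point. Up to time $M$, no simplex joins such a cluster to the rest of $\Y_n$, so each cluster contributes its own point of $F$ to the diagram. Hence $\EP[\mu_n(F)]\ge c$ for large $n$, and $\mu(\psi)\ge c>0$ for any $\psi\in C_c^\infty$ with $\psi\ge\ones_F$. \qed

\subsection{Proof of Lemma \ref{lem:local}}\label{sec:proof_local}

The means are bounded because $\#U_n\le2^dn$ and $\sum_jj^{-d-2}<\infty$. We use the Marcinkiewicz--Zygmund inequality \cite[Section 10.3]{CT} in the following form: if $p\ge2$ and $\zeta_1,\dots,\zeta_m$ are independent and centered, then $\|\sum_i\zeta_i\|_p\le C_p\sqrt m\,\max_i\|\zeta_i\|_p$.

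For each $j$, split $U_n$ into its $(2j)^d$ residue classes modulo $2j\Z^d$. Within a class the balls $B(u,j)$ are disjoint, so the $\xi_{n,j,u}$ are independent in the Poisson model. Summing over the classes and over $j$ gives
\[
\big\|S_n-\EP[S_n]\big\|_p\le\frac{C_p}n\sum_{j\ge1}(2j)^d\sqrt n\,j^{-d-2}\le C_p\,n^{-1/2}.
\]
The binomial model is the Poisson model conditioned on having exactly $n$ points. This event has probability $e^{-n}n^n/n!\ge1/(e\sqrt n)$. Thus, in both models,
\[
E\big|S_n-\EP[S_n]\big|^p\le C_p\,n^{(1-p)/2}.
\]
This tends to $0$ for every $p\ge2$. For $p=4$ it is summable in $n$, which gives almost sure convergence. \qed

\subsection{Proof of Proposition \ref{prop:vague}}\label{sec:proof_vague}

Fix $\psi\in C_c^\infty$, and $M>0$ such that $\psi$ is supported in $\{r_2<M\}$. Extend $\psi$ by zero to $\R^2$. The integral of $-\partial_1\partial_2\psi$ over $[r_1,\infty)\times(-\infty,r_2)$ equals $\psi(r_1,r_2)$ if $r_2<\infty$, and $0$ if $r_2=\infty$. The diagram $D$ of any finite filtration therefore satisfies
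\[
D(\psi)=-\iint_{s<t<M}\beta^{s,t}\,\partial_1\partial_2\psi(s,t)\,ds\,dt .
\]
By \eqref{eq:betti}, adding one simplex to a filtration changes $\beta^{s,t}$ by at most $1$, and only if the simplex has dimension $q$ or $q+1$ and enters by time $t$ (compare \cite[Lemma 2.11]{HST}). So it changes $D(\psi)$ by at most a constant, and only if it has one of these dimensions and enters by time $M$.

\paragraph{Cutting into blocks.}
Fix an integer $L\ge1$, tile $\R^d$ by the blocks $Q=u+[0,L)^d$, $u\in L\Z^d$, and let
\[
T_n=\frac1n\sum_Q\dgm_q[\KK(\Y_n\cap Q)](\psi).
\]
We obtain $\KK(\Y_n)$ from the disjoint union of the $\KK(\Y_n\cap Q)$ by adding, in order of dimension, the simplices which meet several blocks. The convex hull of such a simplex $\sigma$ contains a point $y$ with a coordinate in $L\Z$. Then $\lfloor y\rfloor$ belongs to the set $W_n$ of points of $U_n$ with a coordinate in $L\Z$. If $r(\sigma)\le M$, then $\sigma\subset B(\lfloor y\rfloor,j_0)$ with $j_0=\lceil2M+\sqrt d\,\rceil$. As $\#W_n\le dn/L+o(n)$, Lemma \ref{lem:local} and \eqref{eq:poisson} give
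\begin{equation}\label{eq:blocks}
|\mu_n(\psi)-T_n|\le\frac Cn\sum_{u\in W_n}N(u,j_0)^{q+2}\le\frac CL+\os,
\end{equation}
where $C$ does not depend on $L$.

\paragraph{The sum over blocks.}
A block which meets $\Lambda_n$ has its corner $u$ in $U_n$ and lies in $B(u,dL)$. Its term in $T_n$ is at most $\sup|\psi|\cdot\#(\Y_n\cap Q)^{q+2}$ in absolute value. Hence $T_n=\EP[T_n]+\os$ by Lemma \ref{lem:local}. To see that the mean converges, let $Q_n(x)$ be the block containing $n^{1/d}x$, and write
\[
\EP[T_n]=L^{-d}\int_{\R^d}g_n(x)\,dx,\qquad g_n(x)=\EP\big[\dgm_q[\KK(\Y_n\cap Q_n(x))](\psi)\big].
\]
The functions $g_n$ are uniformly bounded and vanish outside $[0,1+L]^d$. Extend $\kappa$ by zero. By the Lebesgue differentiation theorem, for almost every $x$,
\[
\delta_n(x):=\int_{Q_n(x)}\big|\kappa(n^{-1/d}y)-\kappa(x)\big|\,dy\longrightarrow0 .
\]
The Poisson process $\Y_n\cap Q_n(x)$ can be coupled with one of constant intensity $\kappa(x)$ on the same block, so that they differ with probability at most $\delta_n(x)$. Let $g(x)$ be the analogue of $g_n(x)$ for this second process. It does not depend on $n$, by translation invariance. Second moments are bounded for both processes, so $|g_n(x)-g(x)|=O(\delta_n(x)^{1/2})$ by the Cauchy--Schwarz inequality. By dominated convergence, $\EP[T_n]$ tends to a limit $a_L$.

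\paragraph{Conclusion.}
By \eqref{eq:blocks}, $|\mu_n(\psi)-a_L|\le C/L+\os$ for every $L$. Hence $|a_L-a_{L'}|\le C/L+C/L'$, so $a_L$ converges to some $a(\psi)$, and $\mu_n(\psi)=a(\psi)+\os$. As a limit of measures, $a$ is a positive linear functional on $C_c^\infty$. Every such functional is given by a Radon measure \cite[Theorem 2.1.7]{Hormander}. \qed

\begin{remark}\label{rem:convex}
Suppose that $\kappa$ is bounded, vanishes outside a convex body $\Omega\subset[0,1]^d$, and is bounded away from $0$ on $\Omega$. Theorem \ref{thm:main} still holds, since the lower bound on $\kappa$ was used only twice. In \eqref{eq:majorant}, keep only those $u$ within distance $\sqrt d$ of a point $y\in n^{1/d}\Omega$. For $\sqrt d<\rho_j\le\diam\Lambda_n$, a homothety centered at $y$ shows that $n^{1/d}\Omega\cap B(u,\rho_j)$ has volume at least $c(\rho_j-\sqrt d)^d$. In Step 2, take the translates inside $n^{1/d}\Omega$.
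\end{remark}

\end{document}
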